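\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dB}{\dim_{\rm B}}
\newcommand{\dA}{\dim_{\rm A}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\EH}{\mathcal{E}_{\rm H}}
\newcommand{\EA}{\mathcal{E}_{\rm A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hp}{h_{\mathbf p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the exceptional parameters of Okamoto's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff, box and Assouad dimensions of the graph of Okamoto's function are known to agree for all parameters $a\in(1/2,1)$ outside a set of dimension zero. We show that exceptions exist: at the golden ratio, and at every multinacci parameter, the three dimensions are pairwise different. We characterise the parameters at which the Hausdorff dimension drops by an entropy inequality. They form a countably infinite set, and for each of them both $1/a$ and $2a$ are algebraic integers. For every rational parameter the three dimensions agree. We also obtain corresponding results for the level sets.
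\end{abstract}

\maketitle

\section{Introduction}

Okamoto's function $T_a\colon[0,1]\to[0,1]$, introduced in \cite{Ok}, is the continuous function whose graph $\Ok_a$ is the attractor of the iterated function system (IFS) $\mathcal F_a=\{f_1,f_2,f_3\}$, where
\[
f_i(x,y)=\Big(\frac{x+i-1}{3},\,S_i(y)\Big)
\]
and
\[
S_1(y)=ay,\qquad S_2(y)=(1-2a)y+a,\qquad S_3(y)=ay+1-a.
\]
We take $a\in(1/2,1)$ throughout. This range contains the parameters $2/3$ and $5/6$ of the classical nowhere differentiable functions of Bourbaki and Perkins. We write $\mathcal S_a=\{S_1,S_2,S_3\}$, and $L_y=\{x:T_a(x)=y\}$ for the level sets.

For every $a$, the box dimension of the graph is
\[
\dB\Ok_a=s_0:=1+\frac{\log(4a-1)}{\log 3},
\]
see \cite[Example~11.4]{Fa}. McCollum \cite{Mc} asserted that the Hausdorff dimension always has the same value, but Allaart \cite{Al} observed that the argument is flawed. The cardinality and dimension of the level sets were studied by Baker and Bender \cite{BB}.

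Prokaj and B\'ar\'any \cite{PB} proved that $\dH\Ok_a=\dB\Ok_a=\dA\Ok_a$ for all $a$ outside a set of Hausdorff dimension zero. Outside such a set they also showed that every level set has dimension at most $s_0-1$, with equality for Lebesgue almost every level. Their exceptional sets are not explicit.

Since then, the exact overlaps conjecture on the line has been proved by OpenAI \cite{OA} and by Kittle and Kogler \cite{KK}, and Rapaport \cite{Ra} has extended it to diagonal self-affine sets. Rapaport's theorem gives $\dH\Ok_a=s_0$ whenever $\mathcal S_a$ has no exact overlaps. Together with \cite[Section~3]{PB}, this covers all transcendental $a$. These results do not decide whether the equality survives exact overlaps, nor whether any exceptional parameter exists; see also \cite[Remark~7.7]{Ma}.

\subsection{New results}

We show that the equality of the dimensions does not extend to all parameters, and we determine when the Hausdorff dimension drops. Put
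\[
\EH=\{a:\dH\Ok_a<s_0\},\qquad \EA=\{a:\dA\Ok_a>s_0\}.
\]
Let $h(a)$ and $\chi(a)$ be the random walk entropy and the Lyapunov exponent of $\mathcal S_a$ with the weights $\mathbf p=\frac{1}{4a-1}(a,2a-1,a)$, and let $\mu$ be the corresponding self-similar measure (see Section~\ref{s:ifs}). For $k\ge2$, the \emph{multinacci parameter} $a_k\in(1/2,1)$ is the solution of $a+a^2+\dots+a^k=1$. Thus $a_2=(\sqrt5-1)/2$.

\begin{theorem}[Main Theorem 1]\label{t:H}
The set $\EH$ is countably infinite. More precisely:
\begin{enumerate}
\item $a\in\EH$ if and only if $h(a)<\chi(a)$.
\item If $a\in\EH$, then both $1/a$ and $2a$ are algebraic integers. The set $\EH$ has finitely many elements of each degree.
\item $\EH$ contains $a_k$ for every $k\ge2$. It also contains $\rho^{-2}$, where $\rho$ is the real root of $x^3=x+1$. Its only element of degree at most two is $a_2$.
\end{enumerate}
\end{theorem}

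In particular, McCollum's assertion is false. Part (2) gives $\dH\Ok_a=s_0$ also for infinitely many parameters with exact overlaps (Proposition~\ref{p:between}).

\begin{theorem}[Main Theorem 2]\label{t:A}
\leavevmode
\begin{enumerate}
\item If $a$ is algebraic and $2a$ is not an algebraic integer, in particular if $a$ is rational, then
\[
\dH\Ok_a=\dB\Ok_a=\dA\Ok_a=s_0.
\]
\item If $a\in\EH$, then $\dH\Ok_a<\dB\Ok_a<\dA\Ok_a$. There are also infinitely many $a$ with $\dH\Ok_a=\dB\Ok_a<\dA\Ok_a$.
\item For $a=a_k$ we have $\dA\Ok_a=1+\log x_k/\log 3$, where $x_k>1$ is the solution of $x^{k+1}=x^k+2$.
\item For every $j\ge1$, the $j$-th derived set of $\EA$ contains $a_k$ for all large $k$.
\end{enumerate}
\end{theorem}

At the golden ratio, for example, the box dimension is about $1.352$ and the Assouad dimension is about $1.481$. The exceptional sets in the two level set theorems of \cite{PB} cannot be removed either.

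\begin{theorem}[Main Theorem 3]\label{t:L}
\leavevmode
\begin{enumerate}
\item For all $a$ and $y$ we have $\dA L_y\le\dA\Ok_a-1$. For $a=a_k$ we have $\dH L_{1/2}=\dA\Ok_a-1>s_0-1$.
\item If $a\notin\EH$, then $\dH L_y=\dB L_y=s_0-1$ for $\mu$-almost every $y$. These levels form a set of Hausdorff dimension one.
\item If $a\in\EH$, then $\dH L_y\le\dH\Ok_a-1<s_0-1$ for Lebesgue almost every $y$.
\end{enumerate}
\end{theorem}

Two questions remain open. We do not have a complete list of the elements of $\EH$. We also do not know whether $\EA$ contains a transcendental number, so for the Assouad dimension at transcendental parameters we do not improve on \cite{PB}.

The theorem of \cite{OA,KK} is used only to show that $h(a)\ge\chi(a)$ implies $\dH\mu=1$. The counterexamples do not depend on it. That Pisot numbers can cause a drop in dimension goes back to Garsia \cite{Ga} and, for graphs, to Przytycki and Urba\'nski \cite{PU}. Our Proposition~\ref{p:pisot} is an entropy version of the singularity criterion of Lau, Ngai and Rao \cite{LNR}. Limit formulas for the dimensions of carpets with weakly separated projections are given in \cite{BD}. The link between the Assouad dimension and slices comes from \cite{ABK}, and the use of the Feng--Hu and Shmerkin theorems follows \cite{PB}.

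\section{Preliminaries}

\subsection{Elements of dimension theory}

We refer to \cite{BSS,Fa} for the Hausdorff and box dimensions. The Assouad dimension $\dA E$ is the infimum of those $\alpha$ for which there is a constant $C$ with the following property: for all $0<r<R$ and $x\in E$, the set $E\cap B(x,R)$ can be covered by $C(R/r)^\alpha$ sets of diameter at most $r$.

Logarithms are natural, and $H$ denotes Shannon entropy. We write $\D_n$ for the partition of $\mathbb R$ into half-open dyadic intervals of length $2^{-n}$, and $H(\mu,\D_n)$ for the entropy of $\mu$ with respect to it.

\subsection{Iterated function systems}\label{s:ifs}

Put
\[
b=2a-1,\quad \kappa=4a-1=1+2b,\quad (r_1,r_2,r_3)=(a,b,a),\quad p_i=r_i/\kappa.
\]
Let $\Sigma_n=\{1,2,3\}^n$. For $u=u_1\dots u_n\in\Sigma_n$, we write $S_u$ and $f_u$ for the compositions along $u$, and $r_u$ and $p_u$ for the products. Then $p_u=r_u\kappa^{-n}$.

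We have $f_u([0,1]^2)=J_u\times I_u$, where $J_u$ is a triadic interval of length $3^{-n}$ and $I_u=S_u[0,1]$ has length $r_u$. The part of $\Ok_a$ above $J_u$ is $f_u(\Ok_a)$, and it projects onto $I_u$. Note that
\[
I_1=[0,a],\qquad I_2=[1-a,a],\qquad I_3=[1-a,1].
\]

Let $\omega\in\{1,2,3\}^{\mathbb N}$ be a random sequence with law $\nu=\mathbf p^{\mathbb N}$. Put $G_n=S_{\omega_1\dots\omega_n}$ and $\Pi(\omega)=\lim_nG_n(0)$. The law of $\Pi(\omega)$ is the self-similar measure $\mu$, and it has no atoms. The reflection $y\mapsto1-y$ conjugates $S_1$ to $S_3$ and commutes with $S_2$, so $\mu$ is symmetric about $1/2$. Define
\[
\hp=-\sum_ip_i\log p_i,\quad \chi=-\sum_ip_i\log r_i,\quad H_n=H(G_n),\quad h=\lim_{n\to\infty}\frac{H_n}{n}.
\]
Then
\begin{equation}\label{e:basic}
\hp=\chi+\log\kappa,\qquad \chi<\log3,\qquad 3\kappa=3^{s_0}.
\end{equation}

As in \cite{PB}, the map $x\mapsto\frac{1-a}2x+\frac12$ conjugates $\mathcal S_a$ to the system
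\[
\phi_i(x)=\lambda_ix+d_i,\qquad (\lambda_1,\lambda_2,\lambda_3)=(a,-b,a),\quad (d_1,d_2,d_3)=(-1,0,1).
\]
Suppose that $u$ has $m$ letters different from $2$. If the $i$-th of them has digit $e_i\in\{\pm1\}$ and is preceded by $j_i$ letters $2$, then
\begin{equation}\label{e:sum}
\phi_u(0)=\sum_{i=1}^m e_i\,a^{i-1}(1-2a)^{j_i}.
\end{equation}

\subsubsection{Self-similar tools}

\begin{theorem}[OpenAI \cite{OA}, Kittle--Kogler {\cite[Theorem~1.1]{KK}}]\label{t:eoc}
Every self-similar measure on $\mathbb R$ has dimension $\min\{1,h/\chi\}$, where $h$ is its random walk entropy and $\chi>0$ is its Lyapunov exponent. Exact overlaps and negative ratios are allowed.
\end{theorem}

A system $\{g_i(x)=\lambda_ix+t_i\}$ is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $n$, we have $|g_u(0)-g_v(0)|\ge c^n$ for all distinct words $u,v$ of length $n$ with $\lambda_u=\lambda_v$.

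\begin{theorem}[Shmerkin {\cite[Theorem~6.6 and Lemma~1.7]{Sh}}]\label{t:sh}
Let $\mu$ be the self-similar measure of an exponentially separated system with weights $p_i$. For $q>1$, its $L^q$ dimension is $\min\{1,\tau(q)/(q-1)\}$, where $\sum_ip_i^q|\lambda_i|^{-\tau(q)}=1$. If this equals $1$ for all $q>1$, then for every $\eps>0$ there is $C$ such that $\mu(B(y,r))\le Cr^{1-\eps}$ for all $y$ and $r>0$.
\end{theorem}

\subsubsection{Self-affine tools}

Let $\widetilde\mu$ be the self-affine measure of $\mathcal F_a$ with weights $\mathbf p$. Its projection to the $y$-axis is $\mu$. Since $\chi<\log3$, the Ledrappier--Young formula takes the following form; see also \cite[Theorems~11.1.2 and~11.2.1]{BSS}.

\begin{theorem}[Feng--Hu \cite{FH}]\label{t:fh}
The measures $\mu$ and $\widetilde\mu$ are exact dimensional, and
\[
\dH\widetilde\mu=\frac{\hp}{\log3}+\Big(1-\frac{\chi}{\log3}\Big)\dH\mu .
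\]
For $\mu$-almost every $y$, the conditional measure of $\widetilde\mu$ on $L_y\times\{y\}$ has dimension $\dH\widetilde\mu-\dH\mu$.
\end{theorem}

\section{Bounding the entropy lost to exact overlaps}\label{s:ent}

In this section we give arithmetic conditions under which $h\ge\chi$. The first one rules out exact overlaps altogether.

\begin{lemma}\label{l:free}
Suppose that $2a$ is not an algebraic integer, or that $a$ has a Galois conjugate of modulus at least $3$. Then $S_u\ne S_v$ for all distinct $u,v\in\Sigma_n$. In particular, $h=\hp>\chi$.
\end{lemma}

\begin{proof}
Put $t(u)=\phi_u(0)/\lambda_u\in\mathbb Q(a)$. This number depends only on the map $S_u$, it vanishes for the empty word, and
\[
t(ui)=\frac{t(u)+d_i}{\lambda_i}.
\]
It suffices to show that $t(u)$ determines the last letter of $u$, since we can then cancel that letter and use induction.

If $2a$ is not an algebraic integer, then $\mathbb Q(a)$ has a non-archimedean absolute value with $|2a|_*>1$. (For transcendental $a$, use the degree of a rational function.) Then $|a|_*\ge|2a|_*=|b|_*>1$. By induction, $|t(u)|_*\le|a|_*^{-1}<|2|_*\le1$ for every word $u$. Moreover,
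\[
|t(u1)|_*=|t(u3)|_*=|a|_*^{-1},\qquad |t(u2)|_*<|a|_*^{-1}.
\]
So $t$ detects whether the last letter is $2$. It also distinguishes the letters $1$ and $3$, because
\begin{equation}\label{e:13}
a\big(t(u3)-t(v1)\big)=2+t(u)-t(v)\neq0 .
\end{equation}

In the second case, let $|\cdot|_*$ be the modulus in a complex embedding with $|a|_*\ge3$. Then $|b|_*>|a|_*$, and induction gives $|t(u)|_*\le1/2$. Hence $|t(ui)|_*\ge1/(2|a|_*)$ for $i\ne2$, while $|t(u2)|_*<1/(2|a|_*)$. Again \eqref{e:13} holds.
\end{proof}

If $1/a$ is not an algebraic integer, exact overlaps can occur, but they are restricted.

\begin{lemma}\label{l:first}
If $S_u=S_v$ for some $u,v\in\Sigma_n$ with $u_1=1$ and $v_1=3$, then $1/a$ is an algebraic integer.
\end{lemma}

\begin{proof}
Since $r_u=r_v$ and $b<a$, the two words contain equally many letters $2$. So the sums \eqref{e:sum} for $u$ and $v$ have the same number of terms. Their first terms are $-1$ and $1$. Every number $\pm(1-2a)^j$ belongs to $1+2\mathbb Z[a]$. Therefore
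\[
0=\phi_v(0)-\phi_u(0)=2\big(1+aP(a)\big)
\]
for some $P\in\mathbb Z[x]$. Hence $1/a$ is a root of a monic integer polynomial.
\end{proof}

To exploit this we need to know that $\mu$ gives little mass to the neighbourhoods of $0$. Let $F(s)=\mu([0,s])$.

\begin{lemma}\label{l:cdf}
For $0\le s\le1/2$ we have $F(s)\le s/(1-b)$.
\end{lemma}

\begin{proof}
Note that $1-a=(1-b)/2$. For $1-a\le s\le1/2$, symmetry gives $F(s)\le1/2\le s/(1-b)$.

For $0<s<1-a$ we have $F(s)=p_1F(s/a)$, that is,
\begin{equation}\label{e:scale}
\frac{F(s)}{s}=\frac1\kappa\cdot\frac{F(s/a)}{s/a}.
\end{equation}
Hence $K=\sup_{0<s\le1}F(s)/s$ is finite and is attained at some $s\ge1-a$. At this point,
\[
Ks=F(s)\le p_1+p_2+p_3F\Big(\frac{s-1+a}{a}\Big)\le\frac{a+b+K(s-1+a)}{\kappa}.
\]
Thus $a+b\ge K(2bs+1-a)\ge K\kappa(1-a)$. By \eqref{e:scale}, for every $0<s<1-a$,
\[
\frac{F(s)}s\le\frac K\kappa\le\frac{1+3b}{(1+2b)^2(1-b)}\le\frac1{1-b}.\qedhere
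\]
\end{proof}

We will also use the inequality
\begin{equation}\label{e:g}
g(b):=b\log b+(1+b)\log(1+b)>0\qquad\text{for }b\ge1/3.
\end{equation}
It holds because $g(1/3)=\frac13\log\frac{256}{243}>0$ and $g'(b)=2+\log(b(1+b))>0$ for $b\ge1/3$.

\begin{proposition}\label{p:nonint}
If $1/a$ is not an algebraic integer, then $h\ge\chi$.
\end{proposition}

\begin{proof}
The pairs $(\omega_1,G_n)$ and $(\omega_1,S_{\omega_2\dots\omega_n})$ determine each other. Hence
\[
H_n-H_{n-1}=\hp-H(\omega_1\mid G_n).
\]
By \eqref{e:basic}, it suffices to prove that $H(\omega_1\mid G_n)\le\log\kappa$ for all $n$.

The point $z=\Pi(\omega)$ is a function of $G_n$ and of the tail $\omega_{n+1}\omega_{n+2}\dots$, and the tail is independent of $(\omega_1,G_n)$. So $H(\omega_1\mid G_n)\le H(\omega_1\mid G_n,z)$.

If $z\notin I_2$, then $z$ determines $\omega_1$. By Lemma~\ref{l:first}, the map $G_n$ determines a letter $e\in\{1,3\}$ such that $\omega_1\in\{2,e\}$. Fix $t\in(0,1)$. When $z\in I_2$, we compare the conditional law of $\omega_1$ with the law that gives mass $t$ to $2$ and mass $1-t$ to $e$. By symmetry,
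\[
\nu(\omega_1\ne2,\ z\in I_2)=2p_1F(b/a).
\]
Gibbs' inequality therefore gives
\begin{equation}\label{e:gibbs}
H(\omega_1\mid G_n)\le p_2\log\frac1t+2p_1F(b/a)\log\frac1{1-t}.
\end{equation}

If $b\ge1/3$, take $t=p_2$ and use $F\le1$. The right-hand side of \eqref{e:gibbs} is then at most $\log\kappa-g(b)/\kappa$, and \eqref{e:g} applies.

If $b<1/3$, then $b/a<1/2$. Take $t=1/3$. By Lemma~\ref{l:cdf} and the bound $1/(1-b)\le1+3b/2$,
\[
\kappa H(\omega_1\mid G_n)\le b\Big(\log3+\frac{2\log(3/2)}{1-b}\Big)\le1.92\,b+1.23\,b^2 .
\]
On the other hand, $(1+x)\log(1+x)\ge x+x^2/2-x^3/6$ for $x\ge0$. With $x=2b$ this gives $\kappa\log\kappa\ge2b+\frac{14}9b^2$, which completes the proof.
\end{proof}

\begin{lemma}\label{l:quad}
If $a\ne a_2$ is algebraic of degree at most two, then $h\ge\chi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:free} and Proposition~\ref{p:nonint}, we may assume that $1/a$ and $2a$ are algebraic integers. They lie in $(1,2)$, so they are quadratic, and the product of their norms is $4$. The only quadratic unit in $(1,2)$ is $(1+\sqrt5)/2$. The only quadratic integer in $(1,2)$ of norm $\pm2$ is $\sqrt2$, because its trace $x\pm2/x$ must be an integer. As $a\ne a_2$, we get $2a=\sqrt2$ or $2a=(1+\sqrt5)/2$.

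In both cases $b>1/3$ is a unit and $a$ is not an algebraic integer. So there is a non-archimedean absolute value with $|a|_*>1=|b|_*$. Consider two distinct words of $\Sigma_n$ with the letters $2$ in the same positions. In the difference of their sums \eqref{e:sum}, the last non-zero term is strictly the largest for $|\cdot|_*$, so the two maps differ. Conditioning on the positions of the letters $2$, we obtain $H_n\ge2p_1n\log2$. Finally, $2p_1\log2-\chi=g(b)/\kappa>0$.
\end{proof}

\section{Dimensions of the graph}

\subsection{Hausdorff dimension of the graph}

\begin{proposition}\label{p:crit}
We have $\dH\Ok_a=s_0$ if and only if $h\ge\chi$.
\end{proposition}

\begin{proof}
If $h\ge\chi$, then $\dH\mu=1$ by Theorem~\ref{t:eoc}. Theorem~\ref{t:fh} and \eqref{e:basic} give $\dH\widetilde\mu=s_0$. Hence $s_0\le\dH\Ok_a\le\dB\Ok_a=s_0$.

Now suppose that $h<\chi$, and fix $m$ with $H_m<m\chi$. For $w\in\Sigma_m$, let $P(w)=\nu(G_m=S_w)$. Let $0<\eps<m\chi$. We call a word $u=w_1\dots w_n$, with blocks $w_j\in\Sigma_m$, \emph{typical} if
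\[
\big|\log r_u+nm\chi\big|\le\eps n\quad\text{and}\quad\Big|\sum_{j=1}^n\log P(w_j)+nH_m\Big|\le\eps n .
\]
By Hoeffding's inequality, there is $\delta>0$ such that the atypical words of $\Sigma_{mn}$ have total probability at most $4e^{-\delta n}$.

Let $A\subset\Ok_a$ be the set of points that have a coding with infinitely many atypical prefixes. The rectangles $J_u\times I_u$ with atypical $u\in\Sigma_{mn}$ can be covered by at most
\[
\sum_{u\text{ atypical}}(1+3^{mn}r_u)\le3^{mn}+4\cdot3^{mns_0}e^{-\delta n}
\]
squares of side $3^{-mn}$. Therefore
\[
\dH A\le\max\Big\{1,\ s_0-\frac{\delta}{m\log3}\Big\}<s_0 .
\]

The rest of $\Ok_a$ is covered by the sets $B_N$, $N\ge1$, of points that have a coding whose prefixes with at least $N$ blocks are all typical. For $n\ge N$ put
\[
n'=\Big\lceil\frac{nm\log3}{m\chi-\eps}\Big\rceil\ge n .
\]
A point of $B_N$ with coding $w_1w_2\dots$ lies in $J_u\times I_{uv}$, where $u=w_1\dots w_n$ and $v=w_{n+1}\dots w_{n'}$. Both sides of this rectangle are at most $3^{-mn}$. The rectangle is determined by $u$ and by the sequence of maps $(S_{w_{n+1}},\dots,S_{w_{n'}})$. By typicality,
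\[
p_u\ge e^{-n(m\hp+\eps)},\qquad \prod_{j=n+1}^{n'}P(w_j)\ge e^{-(n'-n)H_m-2\eps n'} .
\]
The left-hand sides are the probabilities of the word and of the sequence of maps. So there are at most $e^{n(m\hp+\eps)+(n'-n)H_m+2\eps n'}$ such rectangles. Consequently,
\[
\dH B_N\le\frac{1}{\log3}\Big(\hp+\Big(\frac{\log3}{\chi}-1\Big)\frac{H_m}m\Big)+o(1)
\]
as $\eps\to0$, uniformly in $N$. Since $H_m/m<\chi<\log3$, the main term is smaller than $(\hp+\log3-\chi)/\log3=s_0$. Taking $\eps$ small, we conclude that $\dH\Ok_a<s_0$.
\end{proof}

\subsection{Assouad dimension of the graph}

Define
\[
N_n(y)=\#\{u\in\Sigma_n:y\in I_u\},\qquad M_n=\max_yN_n(y).
\]
We have $N_{m+n}(y)=\sum_{u\in\Sigma_m}N_n(S_u^{-1}y)$, so $M_{m+n}\le M_mM_n$. Also $\int N_n(y)\,dy=\kappa^n$. Hence the limit $\vartheta=\lim_nM_n^{1/n}$ exists, and $\vartheta\ge\kappa$.

Each interval $I_u$ that contains $y$ contains a left or a right neighbourhood of $y$. It follows that
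\begin{equation}\label{e:half}
\text{some open interval lies in at least $M_n/2$ of the $I_u$, $u\in\Sigma_n$.}
\end{equation}

\begin{proposition}\label{p:assouad}
For every $a$ we have $\dA\Ok_a=1+\log\vartheta/\log3$. In particular, $a\in\EA$ if and only if $\vartheta>\kappa$.
\end{proposition}

\begin{proof}
Let $u\in\Sigma_m$, and let $Y$ be an interval of length $3^{-m}$. The set $\Ok_a\cap(J_u\times Y)$ can be covered by at most
\[
\sum_{v\in\Sigma_n}\big(1+3^{m+n}|I_{uv}\cap Y|\big)=3^n+3^{m+n}\int_YN_n(S_u^{-1}y)\,dy\le3^n(1+M_n)
\]
squares of side $3^{-m-n}$. In any ball of radius $3^{-m}$, the graph is covered by boundedly many squares $J_u\times Y$. This gives the upper bound.

For the lower bound, fix $n$ and an interval $Y_0$ as in \eqref{e:half}. Let $u=1^m$, with $m$ so large that $a^m|Y_0|>3^{-m}$. Choose an interval $Y\subset S_uY_0$ of length $3^{-m}$. For at least $M_n/2$ words $v\in\Sigma_n$, the set $\Ok_a\cap(J_{uv}\times Y)$ projects onto $Y$. A set of diameter $3^{-m-n}$ meets at most three of these columns. So at least $3^nM_n/6$ such sets are needed to cover $\Ok_a\cap(J_u\times Y)$.
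\end{proof}

\begin{lemma}\label{l:dens}
For all $y$ and $n$,
\[
N_n(y)\le(n+1)\,\kappa^n\max_{b^n\le r\le a^n}\frac{\mu(B(y,r))}{r}.
\]
\end{lemma}

\begin{proof}
At least $N_n(y)/(n+1)$ of the words counted by $N_n(y)$ have the same value $r_u=r$. Each of them has $I_u\subset B(y,r)$, and so contributes $p_u=r\kappa^{-n}$ to $\mu(B(y,r))$.
\end{proof}

\begin{proposition}\label{p:alg}
\leavevmode
\begin{enumerate}
\item If $\vartheta=\kappa$, then $h\ge\chi$. Hence $\EH\subset\EA$.
\item If $a$ is algebraic and $2a$ is not an algebraic integer, then $\vartheta=\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each value of $G_n$ comes from at most $M_n$ words. So $H_n\ge n\hp-\log M_n$, and $h\ge\hp-\log\vartheta$. Now use \eqref{e:basic} and Propositions~\ref{p:crit} and~\ref{p:assouad}.

(2) Let $u,v\in\Sigma_n$ be distinct, with $\lambda_u=\lambda_v$. By Lemma~\ref{l:free} and \eqref{e:sum}, we have $\phi_u(0)-\phi_v(0)=Q(a)\ne0$. Here $Q\in\mathbb Z[x]$ has degree less than $n$, and the moduli of its coefficients sum to at most $3^n$. Choose a positive integer $D$ such that $Da$ is an algebraic integer. Then $D^nQ(a)$ is a non-zero algebraic integer whose conjugates have modulus at most $C^n$, for some $C=C(a)$. Taking the norm, we see that $\mathcal S_a$ is exponentially separated.

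For $q>1$ we have $\sum_ip_i^qr_i^{1-q}=\kappa^{1-q}<1$, so $\tau(q)>q-1$. By Theorem~\ref{t:sh} and Lemma~\ref{l:dens}, for every $\eps\in(0,1)$ we get $M_n\le C_\eps(n+1)\kappa^nb^{-\eps n}$. Hence $\vartheta=\kappa$.
\end{proof}

\section{Exceptional parameters}

\subsection{Drop of the Hausdorff dimension}

Recall that a Pisot number is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. The next proposition is a converse to Proposition~\ref{p:alg}(1) in the Pisot case. The idea is that one interval of large mass reappears at every scale, and that the cylinders are too few to smooth it out.

\begin{proposition}\label{p:pisot}
Suppose that $a$ and $b$ are both integer powers of a Pisot number $\gamma$, and that $\vartheta>\kappa$. Then $h<\chi$.
\end{proposition}

\begin{proof}
\emph{Step 1: counting maps.} If $r_u=\gamma^{-\ell}$, then \eqref{e:sum} shows that $\phi_u(0)=\sum_{i<\ell}\epsilon_i\gamma^{-i}$ with $\epsilon_i\in\{0,\pm1\}$. The difference of two such sums, multiplied by $\gamma^\ell$, is an algebraic integer whose other conjugates are bounded independently of $\ell$. So the difference is either zero or at least $c\gamma^{-\ell}$ in modulus. (This is Garsia's separation argument.) It follows that there is a constant $L$ with the following property.
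\begin{itemize}
\item[($*$)] For $0<t\le1$, an interval of length at most $t$ meets $g[0,1]$ for at most $L$ distinct maps $g\in\{S_u:bt<r_u\le t\}$.
\end{itemize}

\emph{Step 2: entropy is lost at every scale.} Since $\vartheta>\kappa$, Lemma~\ref{l:dens} shows that $\mu(B(y,r))/r$ is unbounded. So there are $k\ge1$ and $Y\in\D_k$, $Y\subset[0,1)$, with $\mu(Y)>2L\,2^{-k}$. Put
\[
\delta=2\big(\mu(Y)-2L\,2^{-k}\big)^2>0 .
\]

Fix $n\ge0$. Let $W$ be the set of words $u$ with $r_u\le2^{-n}$ that have no proper prefix with this property. Then $b2^{-n}<r_u\le2^{-n}$ for $u\in W$, and $\mu=\sum_{u\in W}p_u(S_u)_*\mu$. Let $E$ be the union of the cells of $\D_{n+k}$ that meet $\bigcup_{u\in W}S_u(Y)$. Then $\mu(E)\ge\mu(Y)$.

Each $S_u(Y)$ meets at most two cells of $\D_{n+k}$. By ($*$), each cell of $\D_n$ therefore contains at most $2L$ cells of $E$. Let $\overline\mu$ be the measure obtained by spreading the $\mu$-mass of each cell of $\D_n$ uniformly over that cell. Then $\overline\mu(E)\le2L\,2^{-k}$. Pinsker's inequality gives
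\begin{align*}
k\log2-\big(H(\mu,\D_{n+k})-H(\mu,\D_n)\big)&=\sum_{D\in\D_{n+k}}\mu(D)\log\frac{\mu(D)}{\overline\mu(D)}\\
&\ge2\big(\mu(E)-\overline\mu(E)\big)^2\ge\delta .
\end{align*}
Summing over $n=0,k,2k,\dots$, we obtain
\[
\alpha:=\limsup_{N\to\infty}\frac{H(\mu,\D_N)}{N\log2}<1 .
\]

\emph{Step 3: comparison with $h$.} Let $\eps>0$ and $N=\lceil n(\chi+\eps)/\log2\rceil$. The ratio $r=r_{\omega_1\dots\omega_n}$ takes $n+1$ values, and $r\ge2^{-N}$ with probability tending to $1$. On this event, ($*$) with $t=r$ shows that $r$ and the cell of $\D_N$ containing $\Pi(\omega)$ leave at most $L$ possibilities for $G_n$. Off this event there are at most $3^n$ possibilities. Hence
\[
H_n\le H(\mu,\D_N)+\log(n+1)+\log L+o(n).
\]
Letting $n\to\infty$ and then $\eps\to0$, we get $h\le\alpha\chi<\chi$.
\end{proof}

We verify the hypothesis $\vartheta>\kappa$ at the central level.

\begin{lemma}\label{l:centre}
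Suppose that $\sum_{i=0}^{k}e_ia^i=0$ for some signs $e_i\in\{\pm1\}$, and let $x_k>1$ be the solution of $x^{k+1}=x^k+2$. Then
\[
\vartheta\ge x_k\qquad\text{and}\qquad\dH L_{1/2}\ge\frac{\log x_k}{\log3}.
\]
Moreover, $x_k>\kappa$ if $b\kappa^k<1$.
\end{lemma}

\begin{proof}
Let $w,w'\in\{1,3\}^{k+1}$ be the words with digits $(e_i)$ and $(-e_i)$. By \eqref{e:sum}, the maps $S_w$ and $S_{w'}$ fix $1/2$, and so does $S_2$. The words $2,w,w'$ begin with different letters. Hence
\[
N_n(1/2)\ge N_{n-1}(1/2)+2N_{n-k-1}(1/2),
\]
which gives $\vartheta\ge x_k$.

The attractor of $\{f_2,f_w,f_{w'}\}$ lies in $L_{1/2}\times\{1/2\}$. It is a self-similar subset of this horizontal line, with the open set condition and ratios $3^{-1},3^{-k-1},3^{-k-1}$. So its dimension is $\log x_k/\log3$.

Finally, $x^k(x-1)$ is increasing for $x>1$, and $\kappa^k(\kappa-1)=2b\kappa^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:H}]
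Part (1) is Proposition~\ref{p:crit}.

Let $a\in\EH$. By Lemma~\ref{l:free} and Proposition~\ref{p:nonint}, both $2a$ and $1/a$ are algebraic integers, and all conjugates of $2a$ have modulus less than $6$. There are finitely many such numbers of each degree. This proves (2).

Let $a=a_k$. Then $1/a$ is a Pisot number \cite{Br}. Multiplying the defining equation by $1-a$ gives $b=a^{k+1}$. Since $a<5/8$, we have $a\kappa<1$, and so $b\kappa^k=a(a\kappa)^k<1$. Lemma~\ref{l:centre} applies to the relation $1-a-\dots-a^k=0$ and gives $\vartheta\ge x_k>\kappa$. By Proposition~\ref{p:pisot}, $a_k\in\EH$.

Now let $a=\rho^{-2}$. The number $\rho$ is Pisot. From $\rho^3=\rho+1$ we get $1-a=\rho^{-3}$ and $1-2a+a^2-a^3=0$. Hence $b=a^2(1-a)=\rho^{-7}$, and
\[
1-a-a^2-a^3+a^4-a^5+a^6=(1-2a+a^2-a^3)(1+a-a^3)=0 .
\]
Since $a<0.57$, we have $b\kappa^6<0.14\cdot1.28^6<1$. Lemma~\ref{l:centre} and Proposition~\ref{p:pisot} give $a\in\EH$. The last assertion of (3) follows from Lemma~\ref{l:quad}.
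\end{proof}

\subsection{Excess of the Assouad dimension}

\begin{proposition}\label{p:exact}
For $a=a_k$ we have $\vartheta=x_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:centre}, only the upper bound remains. Let $N_n^\circ(y)$ be the number of $u\in\Sigma_n$ with $y$ in the interior of $I_u$, and let $M_n^\circ=\max_yN_n^\circ(y)$. By \eqref{e:half}, $M_n\le2M_n^\circ$. We have
\[
N_n^\circ(y)=N_n^\circ(1-y)=\sum_{i=1}^3N^\circ_{n-1}(S_i^{-1}y).
\]
In particular, $N_n^\circ(y)=N_{n-1}^\circ(y/a)$ for $0<y\le1-a$. Since $a^2\le1-a$, it follows that
\begin{equation}\label{e:delay}
N_n^\circ(a^js)=N^\circ_{n-j+1}(as)\qquad\text{for }0<s<1,\ 1\le j\le n.
\end{equation}

Let $n>2k$. By symmetry it suffices to bound $N_n^\circ(y)$ for $y\le1/2$. If $y\le1-a$, then $N_n^\circ(y)\le M_{n-1}^\circ$. Otherwise $y=1-a+bt$ with $0<t\le1/2$. As $b=a^{k+1}$, the three preimages of $y$ are $1-a^k(1-t)$, $1-t$ and $a^kt$. Thus
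\[
N_n^\circ(y)=N^\circ_{n-1}(t)+N^\circ_{n-1}(a^kt)+N^\circ_{n-1}\big(a^k(1-t)\big).
\]
If $t\ge a^k$, then $at\le a(1-t)\le1-a$, and \eqref{e:delay} gives
\[
N_n^\circ(y)\le M^\circ_{n-1}+2M^\circ_{n-k-1}.
\]
If $t<a^k$, write $t=a^ks$. Then \eqref{e:delay} gives
\[
N_n^\circ(y)\le2M^\circ_{n-k}+M^\circ_{n-2k}.
\]
Put $x=x_k$. By definition, $x^{-1}+2x^{-k-1}=1$. Also $x\le x_2<1.7$, so $x^{-k}=(x-1)/2<0.35$, and $2x^{-k}+x^{-2k}<1$. Induction on $n$ now gives $M_n^\circ\le Cx^n$.
\end{proof}

Next we construct parameters whose exact overlaps raise the Assouad dimension but leave the Hausdorff dimension unchanged.

\begin{proposition}\label{p:between}
For large $n$, the polynomial $Q_n(x)=2x^n+x^{n-2}-4x+2$ has a root $a\in(1/2,3/5)$. For this root, $\mathcal S_a$ has exact overlaps and $a\in\EA\setminus\EH$. These roots tend to $1/2$.
\end{proposition}

\begin{proof}
The root exists because $Q_n(1/2)>0>Q_n(3/5)$ for $n\ge5$. It satisfies $2b=2a^n+a^{n-2}\le2(3/5)^{n-2}$.

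Consider the words $u=2\,2\,3\,1^{n-1}$ and $v=3\,1^{n-2}\,3\,2\,2$ of length $n+2$. We have $\lambda_u=\lambda_v$. Put $A=1-a-\dots-a^{n-1}$, so that $(1-a)A=1-2a+a^n$. By \eqref{e:sum},
\[
\phi_u(0)-\phi_v(0)=(1-2a)^2A-(A+2a^{n-1})=-2aQ_n(a)=0 .
\]
So $S_u=S_v$. Concatenating these two words gives $\vartheta\ge2^{1/(n+2)}$. This exceeds $\kappa=1+2b$ for large $n$, and hence $a\in\EA$.

By Theorem~\ref{t:H}(2), it remains to show that $1/a$ is not an algebraic integer. Suppose that it is. Then $Q_n=PR$ in $\mathbb Z[x]$, where $P$ is the minimal polynomial of $a$ and $P(0)=\pm1$. Modulo $2$ we have $PR\equiv x^{n-2}$, so $P\equiv1$ and $R\equiv x^{n-2}$. The leading coefficient of $P$ is then even. So it is $\pm2$, and the leading coefficient of $R$ is $\pm1$. It follows that $\deg R=n-2$ and $\deg P=2$. Therefore one of the numbers $2a\pm1/a$ is an even integer. This is impossible for $a\in(1/2,3/5)$.
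\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Part (1) follows from Propositions~\ref{p:assouad} and~\ref{p:alg}. It applies to rational $a$ because $1<2a<2$. Part (2) follows from Propositions~\ref{p:alg}(1) and~\ref{p:between}. Part (3) follows from Propositions~\ref{p:assouad} and~\ref{p:exact}.

For (4), we first claim that $\vartheta\ge2^{1/s^2}$ whenever $a$ is a root of a polynomial $P$ with exactly $s$ non-zero coefficients, all equal to $\pm1$. Let $D$ be the set of exponents of $P$. A greedy choice gives $T\subset\{0,\dots,n-1\}$ with $\#T\ge n/s^2$ such that the sets $D+t$, $t\in T$, are disjoint. Consider the words in $\{1,3\}^{n+\deg P}$ whose digits on each $D+t$ are the coefficients of $P$ or of $-P$, and whose other digits are $+1$. There are $2^{\#T}$ of them, and by \eqref{e:sum} they all define the same map. This proves the claim.

Fix $j$. For $0\le i\le j$, let $A_i$ be the set of positive solutions of the equations $\sum_{d\in D}a^d=1$, where $D\supset\{1,\dots,k\}$ is a set of $k+i$ positive integers. These solutions lie in $(1/2,a_k]$. If $k$ is large, they all satisfy
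\[
\kappa\le1+2(5/8)^{k+1}<2^{1/(k+j+1)^2}\le\vartheta ,
\]
so $A_i\subset\EA$. Adding a large exponent to $D$ shows that every point of $A_i$ is an accumulation point of $A_{i+1}$, for $i<j$. Since $A_0=\{a_k\}$, part (4) follows.
\end{proof}

\section{Dimension of the level sets}

\begin{proof}[Proof of Theorem~\ref{t:L}]
(1) The set $L_y$ meets $J_u$ if and only if $y\in I_u$. So for $u\in\Sigma_m$, the set $L_y\cap J_u$ is covered by $N_n(S_u^{-1}y)\le M_n$ intervals of length $3^{-m-n}$. With Proposition~\ref{p:assouad}, this gives
\[
\dA L_y\le\frac{\log\vartheta}{\log3}=\dA\Ok_a-1 .
\]
For $a=a_k$, Lemma~\ref{l:centre} and Proposition~\ref{p:exact} show that $\dH L_{1/2}$ attains this bound. It exceeds $s_0-1$ because $x_k>\kappa$.

(2) If $a\notin\EH$, then $\dH\mu=1$ and $\dH\widetilde\mu=s_0$, as in the proof of Proposition~\ref{p:crit}. By Theorem~\ref{t:fh}, $\dH L_y\ge s_0-1$ for $\mu$-almost every $y$. Also, $\mu$ has local dimension $1$ at $\mu$-almost every $y$. At such a point, Lemma~\ref{l:dens} gives $N_n(y)\le\kappa^ne^{o(n)}$, and so the upper box dimension of $L_y$ is at most $s_0-1$. Every set of full $\mu$-measure has Hausdorff dimension one.

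(3) By Marstrand's slicing inequality \cite[Chapter~7]{Fa}, we have $\dH L_y\le\dH\Ok_a-1$ for Lebesgue almost every $y$. For $a\in\EH$ the right-hand side is smaller than $s_0-1$.
\end{proof}

\end{document}
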